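\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\adeg}{\widetilde{\deg}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\df}{\operatorname{df}}
\newcommand{\pad}{\operatorname{pad}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\eps}{\varepsilon}

\title{The Quantum Query Complexity of Visibly Pushdown Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many quantum queries are needed to decide membership in a visibly
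pushdown language (VPL). Aaronson, Grier and Schaeffer showed that for a regular
language the answer is $\Theta(1)$, $\widetilde\Theta(\sqrt n)$ or $\Theta(n)$.
They also showed that nondeterministic context-free languages escape this
trichotomy. We prove that it already fails for VPLs, and we determine all
exponents that occur. Our main result is that some VPL has quantum query
complexity $n^{c+o(1)}$ if, and only if, $c=0$ or $c$ is a limit-computable
number in $[1/2,1]$. All these exponents are attained by one-turn VPLs, and so by
deterministic linear context-free languages. The approximate degree of these
languages has the same exponent. As a corollary, the exponent of a VPL cannot be
computed from an automaton for it.

Our proofs rest on the distinction between length-synchronicity and weak
length-synchronicity, due to G\"oller and Grosshans, and on approximate matchings.
\end{abstract}

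\section{Introduction}

The subject of this paper is the query complexity of formal languages, that is,
the number of letters of a word that must be inspected to decide membership.
Aaronson, Grier and Schaeffer~\cite{AGS19} classified the regular languages under
quantum queries. The complexity is $\Theta(1)$, $\widetilde\Theta(\sqrt n)$ or
$\Theta(n)$, possibly depending on the residue of the length $n$, and one can
decide which case holds. They raised the problem of extending the classification
to other classes of languages. They showed that it does not extend to all
context-free languages, where every limit-computable number in $[1/2,1]$ occurs
as an exponent. Their examples are built from complements of sets of computation
histories, so they rely on an automaton that guesses where a history goes wrong.

The most natural candidates for an extension are the input-driven languages of
Mehlhorn~\cite{Meh80}, known since the work of Alur and Madhusudan~\cite{AM04} as
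\emph{visibly pushdown languages (VPLs)}. Here each input letter dictates whether
the automaton pushes, pops or leaves its stack alone. Such automata can be
determinized, and their equivalence problem is decidable. Their languages form a
Boolean algebra and lie in $\mathsf{NC}^1$. In particular, a VPL cannot describe
the faulty computations of an arbitrary Turing machine in the usual way.

\medskip
\noindent
{\bf Related work.}
The Dyck language has linear quantum query complexity. Ambainis et
al.~\cite{ABI20} studied its restrictions to bounded depth. Their lower bounds
concern depth bounds that grow with $n$, which a visibly pushdown automaton cannot
impose. Lee and Santha~\cite{LS26} recently studied the semigroup product problem,
the algebraic counterpart of regular membership. As far as we know, no VPL, and
indeed no deterministic context-free language, was known to have an exponent
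other than $0$, $1/2$ or $1$.

G\"oller and Grosshans~\cite{GG24} investigated which VPLs are in $\mathsf{AC}^0$.
Their key idea is to compare the lengths of the two halves of the pumpable
contexts $(u,v)$ of a language. The language is \emph{length-synchronous} if
equivalent such contexts have the same ratio $|u|/|v|$. It is \emph{weakly
length-synchronous} if each half at least determines the length of the other. In
the first case they compute an \emph{approximate matching}, a notion due to
Ludwig~\cite{Lud}. This is a pairing of calls with returns that has to be complete
only on words of the language. If even the weak condition fails, they reduce exact
counting to the language. They do not consider query complexity. However, each
letter produced by their reduction depends on a single input bit, so it gives a
linear query lower bound for infinitely many lengths.

\medskip
\noindent
{\bf Our contribution.}
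We determine the quantum query exponents of VPLs. They are $0$ and the
limit-computable numbers in $[1/2,1]$. Thus the trichotomy fails, and in the range
$[1/2,1]$ one-turn VPLs are as varied as arbitrary context-free languages. It
follows that the exponent is not computable.

We work in the gap between the two notions of G\"oller and Grosshans. A word of
our languages consists of a sequence $x$ of calls, into which some internal
letters are inserted, followed by the reversal of a sequence $y$ of returns. Each
insertion is echoed in $y$. Hence each half fixes the length of the other up to a
constant, while the ratio of the lengths varies. Once the matching is known,
membership is a local condition and Grover search checks it. So the real cost is
the cost of an approximate matching.

The new ingredient is a way to prescribe this cost. We allow the echo to be
delayed. A periodic stretch of $x$ can then slide against $y$, and an algorithm
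has to count insertions in order to align the two. To limit the amount of
counting, we divide $x$ and $y$ into blocks and let each delayed echo advance a
\emph{clock} written in the blocks. A clock of length $d$ runs out after about
$d^\gamma$ steps. The automaton compares only matched letters, so it cannot check
that consecutive blocks show consistent times. But an inconsistency appears at
matched positions of both halves, and a query algorithm can use it as a landmark.
The resulting exponent is $(\gamma-1)/(\gamma+1)$.

Several tools are borrowed. The iterated counting function in our lower bound is
that of Ambainis et al.~\cite{ABI20}. Treating periodic and aperiodic windows
separately is standard in string matching; see~\cite{RV03} for the quantum
setting. Our final recursion is a form of quantum divide and
conquer~\cite{CKKSW22}. Computation histories were already used in~\cite{AGS19} to
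obtain limit-computable exponents.

\medskip
\noindent
{\bf Organization.}
Section~\ref{sec:prelim} fixes notation and states the main result.
Section~\ref{sec:clocks} defines clocks and their languages.
Section~\ref{sec:skeleton} describes the places where two different alignments are
locally possible. The main theorem is proved in Section~\ref{sec:main}, except for
the construction of clocks, which is given in Section~\ref{sec:construct}.
Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

Intervals such as $[i,j]$ and $(i,j]$ are sets of integers, unless they are ranges
of exponents. We write $w[t]$ for the $t$-th letter of a word $w$ and $w^R$ for its
reversal. We use the theorem of Fine and Wilf~\cite{FW65}: a word of length at
least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$. A real number is
\emph{limit computable} if it is the limit of a computable sequence of rationals.

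A \emph{visibly pushdown alphabet} is a finite alphabet partitioned into
\emph{call}, \emph{return} and \emph{internal} letters. A word is
\emph{well-matched} if its calls and returns form a balanced bracket sequence. A
\emph{deterministic visibly pushdown automaton (DVPA)} is a deterministic pushdown
automaton without $\eps$-moves. It pushes one symbol on a call, pops one on a
return, and keeps the stack on an internal letter. As in~\cite{GG24}, it accepts a
word if the word is well-matched and leads to a final state. A \emph{VPL} is the
language of a DVPA. It is \emph{one-turn} if none of its words has a call after a
return.

\subsection{Query complexity}

For a language $L$, let $Q_L(n)$ be the least number of queries with which a
quantum algorithm decides membership of words of length $n$, with error at most
$1/3$. A query returns the letter at a given position. All other computation is
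free. We say that $L$ has \emph{exponent} $c$ if
$\log\max(1,Q_L(n))/\log n$ tends to $c$.

The \emph{approximate degree} $\adeg_L(n)$ is the least degree of a real
polynomial in the indicator variables $[w[t]=a]$ that is within $1/3$ of the
characteristic function of $L$ on words of length $n$. We have
$\adeg_L(n)\le 2Q_L(n)$ by~\cite{BBCMW01}.

The notation $\Ot$ hides factors polylogarithmic in the length of the whole input.
We tacitly repeat bounded-error subroutines until their error is a sufficiently
small inverse polynomial in that length.

\begin{fact}[Search \cite{Gro96,DH96}]\label{f:search}
Suppose that a bounded-error procedure tests elements of $[1,N]$ with $q$ queries.
Then the least or the largest element that passes can be found, or its absence
detected, with $\Ot(q\sqrt N)$ queries.
\end{fact}

\begin{fact}[Counting {\cite[Theorem 12]{BHMT02}}]\label{f:count}
Suppose that at most $K$ out of $N$ elements pass an exact test that makes $O(1)$
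queries. Then their number can be estimated within additive error $\eta$, with
bounded error probability, using $O(1+\sqrt{NK}/\eta+\sqrt{N/\eta})$ queries.
\end{fact}

The \emph{sensitivity graph} of $g\colon\{0,1\}^M\to\{0,1\}$ joins two inputs if
they differ in one bit and have different values.

\begin{fact}[\cite{ABKRT21}]\label{f:spectral}
If the adjacency matrix of the sensitivity graph of $g$ has spectral norm
$\lambda$, then $g$ has approximate degree $\Omega(\lambda)$.
\end{fact}

\begin{fact}[\cite{AGS19}]\label{f:ags}
If $L$ is regular, then $Q_L$ is bounded or $Q_L(n)=\Omega(\sqrt n)$ on an
infinite set of lengths. If a context-free language has an exponent, then this
exponent is limit computable.
\end{fact}

\subsection{Main result}

\begin{thm}\label{thm:main}
A real number $c$ is the exponent of a VPL if, and only if, $c=0$ or $c$ is a
limit-computable number in $[1/2,1]$. For every limit-computable $c\in[1/2,1]$
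there is a one-turn VPL $L$ with
\[
Q_L(n)=n^{c+o(1)}\qquad\text{and}\qquad \adeg_L(n)=n^{c+o(1)}.
\]
For $c<1$, a DVPA for $L$ can be computed from a Turing machine that produces a
sequence of rationals converging to $c$.
\end{thm}

\subsection{Corollary for the classification problem}

The complexity of a regular language can be read off its automaton. For VPLs this
is impossible.

\begin{cor}\label{cor:undec}
Let $c$ be rational with $1/2<c<1$. There is no algorithm that, given a DVPA whose
language is one-turn and has exponent $1/2$ or $c$, decides which of the two holds.
\end{cor}

The proof is in Section~\ref{sec:cor}.

\section{Clocks and their languages}\label{sec:clocks}

\subsection{Clocks}

Let $\Delta$ be a finite alphabet. Let $\sigma$ be an injective, length-preserving
partial function on $\Delta^+$ without cycles. Then $\Delta^+$ is partitioned into
\emph{orbits}, that is, maximal sequences $Z_0,Z_1,\dots$ with
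$\sigma(Z_j)=Z_{j+1}$. All orbits are finite. The \emph{level} of $Z_j$ is $j$. Let
$m(d)$ be the largest size of an orbit in $\Delta^d$.

\begin{defi}[Clock]\label{def:clock}
Such a function $\sigma$ is a \emph{clock} if the following hold.
\begin{enumerate}
\item[(K1)] The pairs $(Y,\sigma(Y))$, read as words over $\Delta\times\Delta$,
form a regular language.
\item[(K2)] For every orbit $O\subseteq\Delta^d$ we have
$\lceil\log_2|O|\rceil\le d$, and distinct words of $O$ differ in one of their
first $\lceil\log_2|O|\rceil$ letters.
\end{enumerate}
The clock has \emph{order} $\gamma$ if $m(d)\le d^{\gamma+o(1)}$ and there are
lengths $d_\ell=2^{\ell/\gamma+o(\ell)}$ with $m(d_\ell)\ge2^\ell$ for all large
$\ell$.
\end{defi}

The following proposition is proved in Section~\ref{sec:construct}.

\begin{prop}\label{prop:clock}
From a Turing machine that produces rationals $\gamma_1,\gamma_2,\ldots\ge3$
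converging to a real number $\gamma$, one can compute an automaton for a clock of
order $\gamma$.
\end{prop}

\subsection{The language of a clock}

Fix a clock $\sigma$. Fix also a deterministic finite automaton $\mathcal A$ for
the language in (K1), with initial state $q_0$ and transition function $\delta$.

A \emph{cell} consists of two flags \emph{first} and \emph{last}, a \emph{colour}
in $\{0,1\}$, a \emph{bit} in $\{0,1\}$ and a \emph{symbol} in $\Delta$. The return
letters of our alphabet are the cells. The call letters are the cells equipped with
a state of $\mathcal A$. There is one internal letter $\#$.

A \emph{block} is a word of at least $8$ calls, or of at least $8$ returns, with
constant colour and constant bit. In it, exactly the first letter has the flag
\emph{first}, and exactly the last letter has the flag \emph{last}. Its symbols
form its \emph{content}. A \emph{tape} is a non-empty concatenation of blocks in
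which consecutive blocks of the same colour have the same bit. Throughout, $x$
denotes a tape of calls and $y$ a tape of returns.

A position $t>1$ of a tape is a \emph{switch} if the colours at $t-1$ and $t$
differ. A switch is \emph{heavy} if the bit at $t$ is $1$. For a tape $x$ we let
$\sw_x(t)\in\{0,1\}$ indicate whether $t$ is a switch. We write $\beta_x(t)$ for the
bit at $t$ and $\lev_x(t)$ for the level of the content of the block containing
$t$. The same notation applies to $y$.

\begin{defi}[Compatibility]
Let $\mu(i,t)=0$ if $x[i]$ and $y[t]$ have the same colour, and $\mu(i,t)=1$
otherwise. Suppose that $i=t$ or $i,t>1$. Position $i$ of $x$ \emph{fits} position
$t$ of $y$ if the following hold.
\begin{enumerate}
\item[(C1)] $x[i]$ and $y[t]$ have the same flags.
\item[(C2)] If $\mu(i,t)=0$, they have the same bit and the same symbol.
\item[(C3)] If $\mu(i,t)=1$, the state of $x[i]$ is $\delta(q,(a,a'))$. Here $a$
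and $a'$ are the symbols of $y[t]$ and $x[i]$, and $q$ is $q_0$ if $i$ starts a
block and the state of $x[i-1]$ otherwise. If moreover $i$ ends a block, the state
of $x[i]$ is final.
\item[(C4)] If $i$ is a switch of $x$, then $\mu(i-1,t-1)=0$. If $t$ is a switch of
$y$, then $\mu(i-1,t-1)=1$.
\end{enumerate}
The tapes are \emph{compatible} if $|x|=|y|$ and $t$ fits $t$ for all positions $t$.
\end{defi}

So the switches of two compatible tapes alternate. Between a switch of $x$ and the
next switch of $y$, the clock in $x$ is one step ahead.

\begin{defi}
Let $\pad(x)$ be obtained from $x$ by inserting $\#$ immediately before every heavy
switch. The \emph{language of $\sigma$} is
\[
L_\sigma=\{\#^j\pad(x)\,y^R\mid j\in\{0,1\},\ x\text{ and }y\text{ are compatible}\}.
\]
\end{defi}

The optional first letter only serves to adjust the parity of the length.

\begin{lem}\label{lem:vpl}
$L_\sigma$ is a one-turn VPL, and a DVPA for it can be computed from $\mathcal A$.
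\end{lem}
\begin{proof}
Having the form $\#^j\pad(x)y^R$ for some tapes $x,y$ is a condition on the factors,
the prefix and the suffix of some bounded length. The finite control checks it. The
automaton pushes every call letter. On a well-matched word it pops $x[t]$ when
reading $y[t]$. Whether $t$ fits $t$ depends only on the letters at $t-1$ and $t$,
so it suffices to remember the last pair of letters seen.
\end{proof}

Let $D(t)$ be the number of letters $\#$ before $x[t]$ in $\pad(x)$. Thus $x[t]$ is
at position $t+D(t)$. Let $B(t)$ be the number of heavy switches of $y$ in $[1,t]$.
Note that $D(1)=B(1)=0$. The third point below is the form that weak
length-synchronicity takes here.

\begin{lem}\label{lem:basic}
The following hold.
\begin{enumerate}
\item If $i>1$ fits $t>1$, then $\mu(i,t)-\mu(i-1,t-1)=\sw_x(i)-\sw_y(t)$.
\item Suppose that the positions of a block of $x$ fit, in order, those of a block
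of $y$. Then the two contents lie in the same orbit, and
$\lev_x(i)=\lev_y(t)+\mu(i,t)$ for corresponding positions $i,t$.
\item If $x$ and $y$ are compatible, then for all $t,t'$ the numbers $D(t')-D(t)$
and $B(t')-B(t)$ differ by at most $1$.
\end{enumerate}
\end{lem}
\begin{proof}
By (C4) the two tapes do not switch simultaneously. A switch of $x$ changes $\mu$
from $0$ to $1$, and a switch of $y$ changes it from $1$ to $0$. This gives Point 1.

For Point 2, note that $\mu$ is constant along the blocks. If it is $0$, the
contents are equal by (C2). If it is $1$, then (C3) exhibits an accepting run of
$\mathcal A$, so $\sigma$ maps the content in $y$ to the content in $x$.

For Point 3 we show that $D(t)-B(t)-\mu(t,t)\beta_x(t)$ is constant. At a switch of
$x$, both $D$ and $\mu\beta_x$ increase by $\beta_x(t)$. At a switch of $y$ we have
$\beta_y(t)=\beta_x(t)=\beta_x(t-1)$. So $B$ increases by this value and
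$\mu\beta_x$ decreases by it. At other positions nothing changes.
\end{proof}

\section{Skeletons and ambiguous positions}\label{sec:skeleton}

In this section we fix a tape $y$ of length $n$ and drop the subscript $y$. We put
$S=\lceil2\sqrt n\rceil+2$. Let $E(t)$ be the number of switches in $[1,t]$. Let
$b_k$ be the bit at the positions $t$ with $E(t)=k$; this is well defined because
the bit changes only at switches. Thus $B(t)=b_1+\dots+b_{E(t)}$.

\begin{defi}[Skeleton]
The \emph{defect} at $t>1$ is $\df(t)=\lev(t)-\lev(t-1)-\sw(t)$, and $\df(1)=0$.
The \emph{skeleton} of $y$ is the sequence of triples $s(t)$ consisting of the flag
\emph{first} of $y[t]$, the orbit of the content of the block containing $t$, and
$\df(t)$.
\end{defi}

Summing defects gives, for $t\le t'$,
\begin{equation}\label{eq:tele}
E(t')-E(t)=\lev(t')-\lev(t)-\sum_{t<i\le t'}\df(i).
\end{equation}

\begin{defi}[Ambiguity]
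A block start $h$ of $y$ is \emph{central} if $10S\le h\le n-10S$. For
$p\in[1,S]$, a central $h$ is \emph{$p$-ambiguous} if there are a tape $x$ and an
integer $j$ such that position $t+j$ of $x$ fits both $t$ and $t+p$, for all
$t\in[h-8S,h+7S]$. We write $I(h)=[h-5S,h+5S]$.
\end{defi}

Ambiguity forces periodicity. It does so in the skeleton, which is indexed by
positions, and in the sequence $(b_k)$, which is indexed by switches.

\begin{lem}\label{lem:amb}
Let $h$ be $p$-ambiguous and let $e=-\sum_{h<i\le h+p}\df(i)$. Then the following
hold.
\begin{enumerate}
\item $s(t+p)=s(t)$ for all $t\in I(h)$.
\item The number $e$ is even and non-negative, and $|E(t+p)-E(t)-e|\le1$ for all
$t\in I(h)$.
\item If the $k$-th switch of $y$ lies in $I(h)$, then $k\ge e$ and $b_k=b_{k-e}$.
\end{enumerate}
\end{lem}
\begin{proof}
Renumber the positions of $x$ so that $j=0$. Write $\mu(t)=\mu(t,t)$ and
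$\mu'(t)=\mu(t,t+p)$. By (C1), a position $t\in[h-8S,h+7S]$ starts a block of $y$
exactly if $t+p$ does. Since $h$ starts a block, so does every position of this
interval that is congruent to $h$ modulo $p$. Hence for $t\in J=[h-7S,h+6S]$ the
block containing $t$ lies inside $[h-8S,h+7S]$.

We can therefore apply Point 2 of Lemma~\ref{lem:basic} to both alignments. For
$t\in J$, the orbits at $t$ and $t+p$ agree and
\begin{equation}\label{eq:lev}
\lev(t)+\mu(t)=\lev_x(t)=\lev(t+p)+\mu'(t).
\end{equation}
If also $t-1\in J$, then \eqref{eq:lev} and Point 1 of Lemma~\ref{lem:basic} give
\[
\df(t)=\lev_x(t)-\lev_x(t-1)-\sw_x(t)=\df(t+p).
\]
This proves Point 1. It also shows that $\sum_{t<i\le t+p}\df(i)=-e$ for all
$t\in J$. By \eqref{eq:tele} and \eqref{eq:lev},
\begin{equation}\label{eq:e}
E(t+p)-E(t)=e+\mu(t)-\mu'(t)\qquad\text{for all }t\in J.
\end{equation}
The colours of $y[t]$ and $y[t+p]$ differ exactly if $E(t+p)-E(t)$ is odd. They
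also differ exactly if $\mu(t)\ne\mu'(t)$. So $e$ is even. By \eqref{eq:e} we have
$e\ge-1$, hence $e\ge0$. This proves Point 2.

For Point 3, let $\tau\in I(h)$ be the $k$-th switch and let $t=\tau-p\in J$. By
(C4) we have $\mu'(t)=0$, so $\beta_x(t)=b_k$ by (C2). Equation~\eqref{eq:e} gives
$E(t)=k-e-\mu(t)$, and in particular $k\ge e$. If $\mu(t)=0$, then
$\beta_x(t)=\beta(t)=b_{k-e}$ and we are done.

Suppose that $\mu(t)=1$. The first switch $t'$ of $y$ after $t$ is the $(k-e)$-th
one, and $t'\le\tau$. By (C4), $\mu$ equals $1$ on $[t,t'-1]$, the tape $x$ has no
switch in $(t,t']$, and $\mu(t')=0$. Thus
$\beta_x(t)=\beta_x(t')=\beta(t')=b_{k-e}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Throughout this section $\sigma$ is a clock of order $\gamma\ge3$, and
\[
c=\frac{\gamma-1}{\gamma+1}\ge\frac12 .
\]

\subsection{Proof outline for Theorem~\ref{thm:main}}

We prove the following statements.
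\begin{enumerate}
\item No VPL has an exponent strictly between $0$ and $1/2$
(Proposition~\ref{prop:gap}).
\item $\adeg_{L_\sigma}(n)\ge n^{c-o(1)}$ (Proposition~\ref{prop:lower}).
\item On words of $L_\sigma$, the call matched with a given block start can be
located with $n^{c+o(1)}$ queries (Proposition~\ref{prop:match}).
\item $Q_{L_\sigma}(n)\le n^{c+o(1)}$ (Proposition~\ref{prop:upper}).
\end{enumerate}
These imply the theorem. By Point 1 and Fact~\ref{f:ags}, the exponent of a VPL is
$0$ or a limit-computable number in $[1/2,1]$. The empty language has exponent $0$.
Parity, over two internal letters, has query complexity and approximate degree
$\Theta(n)$~\cite{BBCMW01}.

Finally, let rationals $c_j$ converge to a number in $[1/2,1)$. Put
$\gamma_j=(1+c_j)/(1-c_j)$ if $1/2\le c_j<1$, and $\gamma_j=3$ otherwise.
Proposition~\ref{prop:clock} yields a clock $\sigma$ whose order $\gamma$ satisfies
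$(\gamma-1)/(\gamma+1)=\lim c_j$. By Lemma~\ref{lem:vpl} and Points 2 and 4, the
language $L_\sigma$ is as required.

\subsection{Lower bounds}

The gap below $1/2$ is a simple consequence of well-matchedness.

\begin{prop}\label{prop:gap}
For every VPL $L$, either $Q_L$ is bounded or $Q_L(n)=\Omega(\sqrt n)$ on an
infinite set of lengths.
\end{prop}
\begin{proof}
We may assume that $L$ is infinite. If all letters are internal, then $L$ is
regular and Fact~\ref{f:ags} applies. Otherwise the alphabet has letters of at least
two types. Let $w\in L$ have length $n$. For each position choose a letter whose
type differs from that of the letter in $w$. Making any one of these $n$
replacements destroys well-matchedness. So the sensitivity graph of the resulting
function on $\{0,1\}^n$ contains a star with $n$ leaves, and
Fact~\ref{f:spectral} gives $Q_L(n)=\Omega(\sqrt n)$.
\end{proof}

For $L_\sigma$ we need inputs whose weight is hard to compute although all their
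prefixes have nearly predictable weight. We use the construction of~\cite{ABI20}.
Fix $r\ge1$. For $b\in\{0,1\}$ let $P_0^b=\{b\}$. Let $P_{\nu+1}^b$ consist of the
concatenations of $2r$ words from $P_\nu^0\cup P_\nu^1$, exactly $r+b$ of which are
in $P_\nu^1$. The \emph{weight} of a binary word is its number of ones.

\begin{lem}\label{lem:iter}
For all $\nu\ge1$ the following hold.
\begin{enumerate}
\item There is a number $A_\nu$ such that all words of $P_\nu^b$ have weight
$A_\nu+b$.
\item Prefixes of equal length of two words in $P_\nu^0\cup P_\nu^1$ differ in
weight by at most $2r\nu$.
\item Every word of $P_\nu^b$ is at Hamming distance $1$ from at least $r^\nu$ words
of $P_\nu^{1-b}$.
\end{enumerate}
\end{lem}
\begin{proof}
Point 1 follows by induction, with $A_0=0$ and $A_{\nu+1}=2rA_\nu+r$. A proper
prefix splits into fewer than $2r$ words from $P_j^0\cup P_j^1$ for each $j<\nu$, in
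a way that depends only on its length. So Point 1 implies Point 2. A word of
$P_{\nu+1}^b$ has at least $r$ components in $P_\nu^b$. Moving any one of them to
$P_\nu^{1-b}$ gives a word of $P_{\nu+1}^{1-b}$. So Point 3 follows by induction.
\end{proof}

\begin{prop}\label{prop:lower}
We have $\adeg_{L_\sigma}(n)\ge n^{c-o(1)}$.
\end{prop}
\begin{proof}
Fix $0<\eps<1$ and an integer $\nu\ge2/\eps$. For large $n$ put
\[
\ell=\Bigl\lfloor\frac{(1-\eps)\gamma}{\gamma+1}\log_2n\Bigr\rfloor,\qquad
d=d_\ell=n^{(1-\eps)/(\gamma+1)+o(1)}.
\]
Let $r$ be maximal with $(2r)^\nu d<2^\ell$. Put $M=(2r)^\nu$ and $G=4r\nu+2$. Then
$M=n^{(1-\eps)c+o(1)}$ and $G=O(n^{\eps/2})$, so $Md^2G=o(n)$. Choose consecutive
words $Z_0,\dots,Z_{Md}$ of an orbit in $\Delta^d$, and fix $z^\circ\in P_\nu^0$.

We map every $z\in\{0,1\}^M$ to a word $W(z)$ of length $n$. A block of \emph{type}
$j\in[0,Md]$ has colour $j\bmod2$ and content $Z_j$. Its bit is
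$z_{\lceil j/d\rceil}$ if $j\ge1$, and $0$ if $j=0$. A call block of type $j\ge1$
carries the run of $\mathcal A$ on $(Z_{j-1},Z_j)$. All other states are $q_0$.

The tape $y$ has $G$ blocks of each of the types $0,1,\dots,Md$, in this order. The
tape $x$ consists of the following parts.
\begin{itemize}
\item First come $G/2$ blocks of type $0$.
\item For $i=1,\dots,M$ there follows the $i$-th \emph{group}. It has $G$ blocks of
each of the types $(i-1)d+1,\dots,id-1$, and then $G+z_i^\circ-z_i$ blocks of type
$id$.
\item Last come $G/2$ further blocks of type $Md$.
\end{itemize}
The $i$-th group contains $dz_i$ heavy switches. So its length in $\pad(x)$ is
\[
d(dG+z_i^\circ-z_i)+dz_i=d^2G+dz_i^\circ ,
\]
which does not depend on $z$. The total length of $\pad(x)y^R$ is $O(Md^2G)=o(n)$.

Append to both tapes one more block, with the colour and the bit of type $Md$ and
with the same fixed content. Choose its length and $j\in\{0,1\}$ so that
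$W(z)=\#^j\pad(x)y^R$ has length $n$. Every letter of $W(z)$ depends on at most one
bit of $z$. Hence the function $g$ with $g(z)=1$ exactly if $W(z)\in L_\sigma$ has
approximate degree at most $\adeg_{L_\sigma}(n)$.

If $z\in P_\nu^1$, then $x$ has one block of length $d$ fewer than $y$, by Point 1
of Lemma~\ref{lem:iter}. So $g(z)=0$.

If $z\in P_\nu^0$, the two tapes have the same block boundaries. For $j\ge1$, the
first block of type $j$ comes after $jG$ blocks in $y$. In $x$ it comes after
$(j-1)G+G/2+\theta_j$ blocks, where $|\theta_j|\le2r\nu<G/2$ by Point 2 of
Lemma~\ref{lem:iter}. So the switches alternate strictly, beginning with one of
$x$. Every block of $x$ of type $j$ faces a block of $y$ of type $j$ or $j-1$, and
(C1)--(C4) hold. So $g(z)=1$.

By Point 3 of Lemma~\ref{lem:iter}, the sensitivity graph of $g$ has a subgraph of
minimum degree at least $r^\nu=M/2^\nu$. Fact~\ref{f:spectral} gives
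$\adeg_{L_\sigma}(n)\ge n^{(1-\eps)c+o(1)}$. As $\eps$ was arbitrary, the
proposition follows.
\end{proof}

\subsection{Computing an approximate matching}

The next algorithm has to succeed only on compatible tapes. It knows the lengths of
the two words that it queries.

\begin{prop}\label{prop:match}
Let $\eps>0$. There is a quantum algorithm that, given query access to $\pad(x)$ and
$y$ with $|y|=n$, and given a block start $h$ of $y$, makes $\Ot(n^{c+\eps})$
queries. If $x$ and $y$ are compatible, it outputs $D(h)$ with bounded error.
\end{prop}

We assume in the rest of this subsection that $x$ and $y$ are compatible. On other
inputs the algorithm is stopped when it exceeds its budget or cannot continue. We
use the notation of Section~\ref{sec:skeleton}.

\subsubsection{Strategy for the proof of Proposition~\ref{prop:match}}

The algorithm has three steps.
\begin{enumerate}
\item It tries to align the tapes by reading a window around $h$. If this fails,
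then $h$ is $p$-ambiguous for a known $p$.
\item It follows the $p$-periodic skeleton to the left, up to a position $a$ near
which the period breaks. There the tapes can be aligned.
\item It gets from $a$ to $h$. If the number $e$ of Lemma~\ref{lem:amb} is $0$, the
clock bounds the number of switches on the way, and we count. Otherwise we use the
periodicity of $(b_k)$.
\end{enumerate}
We first describe three operations, each of which costs $\Ot(\sqrt n)$ queries.

\paragraph{Walking.}
If $D(t)$ is known and $|t-t'|=O(S)$, we obtain $D(t')$ by reading $O(S)$ letters of
$\pad(x)$. The values $D(1)=0$ and $D(n)=|\pad(x)|-n$ are known from the start.

\paragraph{Snapping.}
Let $t$ be a block start at which two blocks of length at least $d$ meet, where
$d=O(S)$. Suppose that we know $z$ with $|z-D(t)|<d/2$. Then $t+D(t)$ is the only
block start of $\pad(x)$ at distance less than $d/2$ from $t+z$. We find it by
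reading $O(d)$ letters. One may always take $d=8$.

\paragraph{Viewing.}
Let $t$ be central. By Fact~\ref{f:count} we compute $z$ with $|z-B(t)|\le\sqrt n$.
By Lemma~\ref{lem:basic}, $|z-D(t)|\le\sqrt n+1$. Consider the letters $x[i]$ whose
position in $\pad(x)$ is within $\sqrt n+1$ of $t+z$. Their indices $i$ include $t$
and are at most $S$ apart. Call such a letter a \emph{candidate} if $i+j$ fits $t+j$
for all $j\in[-8S,8S]$. Reading $O(S)$ letters of both words reveals all candidates,
and $x[t]$ is one of them.

If there is only one candidate, we have found $D(t)$. Otherwise take two candidates
$x[i_1]$ and $x[i_2]$ with $i_1<i_2$. The letters read determine
$p=i_2-i_1\in[1,S]$, and $t$ is $p$-ambiguous, with offset $i_2-t$. In particular,
\emph{viewing finds $D(t)$ whenever $t$ is not $p$-ambiguous for any $p$}.

\subsubsection{Reaching a landmark (Steps 1 and 2)}

If $h$ is not central, we walk from one of the ends. Otherwise we view $h$. We may
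assume that this yields $p$ such that $h$ is $p$-ambiguous. The letters read
determine $s$ on $[h,h+p)$, which is a union of blocks. Let $\hat s$ be the
$p$-periodic extension of this part of the skeleton to all integers. By
Lemma~\ref{lem:amb}, $s=\hat s$ on $I(h)$.

The sequence $\hat s$ divides the integers into \emph{predicted blocks} of length at
most $p$, each with a predicted orbit. Consider a predicted block inside $[1,n]$ with
predicted orbit $O$. Its \emph{guess} is the word of $O$ that agrees with the symbols
of $y$ on the first $\lceil\log_2|O|\rceil$ positions of the block. By (K2) there is
at most one such word. Since $m$ is polynomially bounded, the guess is found with
$O(\log n)$ queries.

Call $t\in[1,h]$ \emph{good} if all of the following hold.
\begin{itemize}
\item The predicted blocks containing $t-1$ and $t$ lie inside $[1,n]$ and have
guesses.
\item $y[t]$ has the predicted flag \emph{first}, and its symbol is the one given by
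the guess.
\item The defect at $t$, computed from $\sw(t)$ and the levels of the guesses, is the
predicted one.
\end{itemize}
Testing this takes $O(\log n)$ queries. Position $1$ is not good. If $s=\hat s$ on
the predicted blocks containing $t-1$ and $t$, then $t$ is good, because an orbit
determines the length of its words. In particular $h$ is good.

Using Fact~\ref{f:search}, we find the largest position in $[1,h]$ that is not good.
Let $a\le h$ be the first predicted block start after it.

\begin{lem}\label{lem:landmark}
The blocks of $y$ in $[a,h)$ are the predicted ones, their contents are the guesses,
and $s=\hat s$ on $(a,h+5S]$. If $a\ge10S$, then $a$ is not $p'$-ambiguous for any
$p'$.
\end{lem}
\begin{proof}
All positions of $[a,h]$ are good, and $s=\hat s$ on $I(h)$. This gives the first
statement.

Let $a\ge10S$, so that $a$ is central. The predicted block before $a$ contains a
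position that is not good. Hence $s\ne\hat s$ somewhere in $[a-2p,a]$. Let $t$ be the
largest such position. Then $s=\hat s$ on $(t,h+5S]$, and both $t$ and $t+p$ lie in
$I(a)$. If $a$ were $p'$-ambiguous, Point 1 of Lemma~\ref{lem:amb} would give
\[
s(t)=s(t+p')=\hat s(t+p')=\hat s(t+p+p')=s(t+p+p')=s(t+p)=\hat s(t+p)=\hat s(t),
\]
a contradiction.
\end{proof}

So we obtain $D(a)$, by walking if $a<10S$ and by viewing otherwise. If
$h-a\le10S$, we walk to $h$. From now on we assume $h-a>10S$.

Let $e$ be as in Lemma~\ref{lem:amb}. It is known from $\hat s$, and
$0\le e\le S+1$. The defects on $(a,h]$ are known, and they sum to $-e$ over any $p$
consecutive positions. Levels in $[a,h]$ can be read from the guesses. So by
\eqref{eq:tele} we can compute $E(t)-E(a)$ for any $t\in[a,h]$ with $O(\log n)$
queries.

\subsubsection{The case \texorpdfstring{$e=0$}{e=0} (Step 3)}

Let $d$ be the least length of a predicted block. Choose starts $a'\in[a,a+p)$ and
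$h'\in[h-p,h)$ of blocks of length $d$ with $a'\equiv h'\pmod p$. We obtain $D(a')$
by walking. By \eqref{eq:tele},
\[
E(h')-E(a')=\lev(h')-\lev(a')<m(d).
\]
The interval $(a',h']$ contains at most $n/d$ block starts, and their positions are
known. At most $K=\min(m(d),n/d)$ of them are heavy switches, and each can be tested
with two queries. By Fact~\ref{f:count} we estimate $B(h')-B(a')$ within $d/8$ using
\[
\Ot\bigl(\sqrt n+\sqrt{nK/d^3}\bigr)
\]
queries. By Lemma~\ref{lem:basic} we then know $D(h')$ within $d/8+1<d/2$. We snap at
$h'$ and walk to $h$.

It remains to bound the cost. We have $m(d)=O(d^{\gamma+\eps})$ and $\gamma\ge3$. If
$d\le n^{1/(\gamma+1)}$, then
\[
\sqrt{nK/d^3}=O\bigl(\sqrt{nd^{\gamma-3+\eps}}\bigr)=O(n^{c+\eps}).
\]
If $d>n^{1/(\gamma+1)}$, then $\sqrt{nK/d^3}\le n/d^2\le n^c$.

\subsubsection{The case \texorpdfstring{$e>0$}{e>0} (Step 3)}

We address indices $k\in[E(a),E(h)]$ by the difference $k-E(a)$. Binary search finds
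the first $t\in[a,h]$ with $E(t)=k$, and hence $b_k$, with $O(\log^2n)$ queries.

Using Fact~\ref{f:search}, we find the largest $k\in[E(a)+e,E(h)]$ with
$b_k\ne b_{k-e}$. Let $\tau$ be the $k$-th switch. If there is no such $k$, put
$k=E(a)$ and $\tau=a$. In both cases the sequence $b_{k+1},\dots,b_{E(h)}$ has period
$e$, and its length is known. So we can compute its sum $B(h)-B(\tau)$ from at most
$e\le S+1$ of its terms.

Once $D(\tau)$ is known, Lemma~\ref{lem:basic} gives $D(h)$ within $1$, and we snap.
If $\tau\le a+10S$, we obtain $D(\tau)$ by walking. Otherwise we obtain it by
viewing, as the next lemma shows. Altogether this case costs $\Ot(\sqrt n)$ queries.

\begin{lem}
If $\tau>a+10S$, then $\tau$ is central and not $p'$-ambiguous for any $p'$.
\end{lem}
\begin{proof}
Here $b_k\ne b_{k-e}$. Point 3 of Lemma~\ref{lem:amb}, applied at $h$, shows that
$\tau<h-5S$. So $\tau$ is central and $I(\tau)\subseteq(a,h)$.

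Suppose that $\tau$ is $p'$-ambiguous, and let $e'$ be the number given by
Lemma~\ref{lem:amb} at $\tau$. On $I(\tau)$ the skeleton has periods $p$ and $p'$,
and therefore period $\gcd(p,p')$. Summing defects gives $e'/p'=e/p$. Thus $e'$ is
positive and even, and
\[
E(t+p')-E(t)\ge e'-1\ge e'/2\qquad\text{for all }t\in I(\tau).
\]
It follows that $E(\tau+2p')\ge k+e'$. For $j=\lceil2p/p'\rceil$ we have $jp'\le3S$
and
\[
E(\tau-jp')\le k-je'/2\le k-e.
\]
So the switches with numbers $k+e'$ and $k+e'-e$ both lie in $I(\tau)$. In particular
$k<k+e'\le E(h)$. We conclude that
\[
b_k=b_{k+e'}=b_{k+e'-e}=b_{k-e}.
\]
The outer equalities hold by Point 3 of Lemma~\ref{lem:amb} at $\tau$, and the middle
one by the maximality of $k$. This contradicts the choice of $k$.
\end{proof}

This completes the proof of Proposition~\ref{prop:match}.

\subsection{From the matching to membership}

\begin{prop}\label{prop:upper}
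We have $Q_{L_\sigma}(n)\le n^{c+o(1)}$.
\end{prop}
\begin{proof}
Fix $\eps>0$ and let $N$ be the length of the input. We first check that the input
has the form $\#^j\pad(x)y^R$ for tapes $x,y$ and $j\in\{0,1\}$. This is a condition
on factors of bounded length, so Fact~\ref{f:search} does it with $\Ot(\sqrt N)$
queries. We locate the first return by binary search. It remains to decide whether
$x$ and $y$ are compatible.

Put $k=\lceil N^\eps\rceil$. We use the following recursive procedure on pairs
$(\pad(x),y)$, where $n=|y|$.
\begin{enumerate}
\item Reject if $|\pad(x)|>2n$. If $n\le k$, read everything and answer.
\item For each $j\in[1,k]$, use Fact~\ref{f:search} to find the block of $y$
containing position $\lceil jn/k\rceil$. Cut $y$ before and after each of these
blocks. This gives at most $2k$ pieces $y_1,y_2,\ldots$. Each is a single block or has
length at most $n/k$.
\item For the first position $h$ of each piece other than $y_1$, compute $h+D(h)$ by
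Proposition~\ref{prop:match}. Reject unless the results are increasing, larger than
$1$, and block starts of $\pad(x)$.
\item Cut $\pad(x)$ before these positions, discarding any $\#$ that immediately
precedes a cut. The pieces have the form $\pad(x_i)$ for tapes $x_i$ whose
concatenation is $x$. Check (C4) at each cut by reading the adjacent letters.
\item Check that $x_i$ and $y_i$ are compatible for all $i$. If $y_i$ is a single
block, require that $\pad(x_i)$ has length $|y_i|$ and contains no $\#$, and search
for a position that does not fit. For all remaining pieces together, apply
Fact~\ref{f:search} with the recursive procedure as the test.
\end{enumerate}
If $x$ and $y$ are compatible, then with high probability Step 3 finds the true
positions and all checks succeed. Conversely, suppose that the conditions checked in
Steps 4 and 5 hold for some choice of cuts. Then $x$ and $y$ are compatible, since
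(C4) is the only condition that reaches across a block boundary. So the procedure is
correct whatever Step 3 returns on incompatible tapes.

Let $T(n)$ be the largest cost for $|y|\le n$. Then $T(n)=O(k)$ for $n\le k$, and
otherwise
\[
T(n)\le\Ot(kn^{c+\eps})+\Ot(\sqrt k)\,T(n/k).
\]
The recursion has depth at most $1/\eps$. Since $c\ge1/2$, level $j$ contributes
\[
\Ot\bigl(k^{j/2}\cdot k\,(N/k^j)^{c+\eps}\bigr)\le\Ot(kN^{c+\eps}).
\]
The leaves contribute $\Ot(k\sqrt N)$. So $Q_{L_\sigma}(N)=\Ot(N^{c+2\eps})$ for every
$\eps>0$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:undec}}\label{sec:cor}

Let $c$ be as in the corollary. Given a Turing machine, let $c_j=c$ if it halts on
the empty input within $j$ steps, and $c_j=1/2$ otherwise. By Theorem~\ref{thm:main}
we can compute a DVPA whose language is one-turn and has exponent $\lim c_j$. This
exponent is $c$ if the machine halts and $1/2$ if it does not. \qed

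\section{Proof of Proposition~\ref{prop:clock}}\label{sec:construct}

Our clock is a binary counter with $\ell$ digits, placed in a word of length about
$2^{\ell/\gamma}$. A finite automaton cannot check this relation between the two
lengths. So the word carries a computation history that certifies the relation, and
the clock checks the certificate while it runs.

\paragraph{A machine with prescribed running time.}
Let $\mathcal M$ be a deterministic linear bounded automaton that acts as follows on
$\ell\ge2$ blank cells. It simulates $\lfloor\log_2\ell\rfloor$ steps of the
computation of $\gamma_1,\gamma_2,\ldots$. Let $g$ be the last value completed, or
$3$ if there is none. The machine computes $\lceil\ell/g\rceil$ and runs a binary
counter with that many digits through all its values. It then halts on the last cell.
With a large enough tape alphabet this fits into $\ell$ cells. The running time lies
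between $2^{\ell/g}$ and $\ell^{O(1)}2^{\ell/g}$, so it is $2^{\ell/\gamma+o(\ell)}$.

We write a configuration as a \emph{row} of $\ell$ letters. Each letter records a
tape symbol, the state if the head is on this cell, and whether the cell is leftmost
or rightmost. There is a function $\nxt$ of three letters that gives each letter of
the next row from the letter in the same cell and its two neighbours. It ignores the
left neighbour of a leftmost cell and the right neighbour of a rightmost cell. Let
$H_\ell$ be the concatenation of all rows of the computation on $\ell$ cells. Put
$d_\ell=|H_\ell|=2^{\ell/\gamma+o(\ell)}$.

\paragraph{The clock.}
A word in $\Delta^d$ has three tracks $(T,U,C)$. The tracks $T$ and $U$ hold row
letters, and letters of $U$ may carry a mark. The track $C$ holds binary digits.
Positions of $U$ are read cyclically. The domain of $\sigma$ consists of the words
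that satisfy the following conditions.
\begin{enumerate}
\item $T$ begins with the initial row of $\mathcal M$ on some number $\ell\ge2$ of
cells. The last letter of $T$ carries the halting state, and no other letter does. In
particular $d>\ell$.
\item Exactly one position of $U$ is marked.
\item If the mark is at position $1$, then $U$ equals $T$ apart from the mark.
\item If the mark is at position $\ell+1$, then $T[t]=\nxt(U[t-1],U[t],U[t+1])$ for
all $t\in(\ell,d]$.
\item The first $\ell$ digits of $C$ are not all $1$.
\end{enumerate}
On such a word, $\sigma$ rotates $U$, together with its mark, one step to the right.
It also increments the number formed by the first $\ell$ digits of $C$, least
significant digit first. Everything else is unchanged.

Position $\ell$ is the first one that is flagged as rightmost in $T$. So Conditions
1--5 are regular. A finite automaton reading both words in parallel can check the
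rotation and the increment. This gives (K1), and the automaton can be computed from
$\mathcal M$.

The function $\sigma$ is injective and preserves length. It has no cycles, because
the counter increases. Along an orbit $O$ with more than one word, $T$ and $\ell$ are
constant, and the counter takes consecutive values below $2^\ell$. Hence
$|O|\le2^\ell$, and the $\lceil\log_2|O|\rceil\le\ell$ lowest digits distinguish the
words of $O$. This gives (K2).

\paragraph{The order of the clock.}
Let $O\subseteq\Delta^d$ be an orbit with more than $d$ words. Its first $d$ words are
in the domain of $\sigma$, and their marks take all $d$ positions. By Condition 3,
their tracks $U$ are the rotations of $T$. In the word whose mark is at position
$\ell+1$ we thus have $U[t]=T[t-\ell]$, with indices modulo $d$. Condition 4 now says
that
\[
T[t]=\nxt(T[t-\ell-1],T[t-\ell],T[t-\ell+1])\qquad\text{for all }t\in(\ell,d].
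\]
By induction on $t$, the word $T$ agrees with $H_\ell$ as far as both are defined.
Both end at the first occurrence of the halting state, so $T=H_\ell$. Hence $d=d_\ell$
and $|O|\le2^\ell=d^{\gamma+o(1)}$. This proves $m(d)\le d^{\gamma+o(1)}$.

Conversely, take $T=U=H_\ell$ with the mark at position $1$, and let all digits of $C$
be $0$. Conditions 1--4 hold for this word and remain true under $\sigma$. So its
orbit has $2^\ell$ words, and $m(d_\ell)\ge2^\ell$. \qed

\section{Conclusion}\label{sec:conclusion}

We have determined the quantum query exponents of visibly pushdown languages. The gap
between constant complexity and $\sqrt n$ carries over from the regular languages. The
gap between $\sqrt n$ and $n$ does not: every limit-computable exponent in this range
is attained by a one-turn VPL, and the exponent cannot be computed. In our languages
membership is a local condition once the matching is known. The intermediate exponents
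come entirely from locating the matching when the two halves of a word determine each
other's length but not at a fixed ratio.

Some questions remain. Our bounds agree only up to a factor $n^{o(1)}$. Is there a VPL
of complexity $\Theta(n^c)$ for some $1/2<c<1$? Does the trichotomy hold for the
length-synchronous VPLs of~\cite{GG24}? Finally, Theorem~\ref{thm:main} and
Fact~\ref{f:ags} determine the exponents of deterministic context-free languages in
$[1/2,1]$. Our argument for the gap below $1/2$ uses well-matchedness, and it does not
apply to that larger class.

\end{document}
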